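\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\disc}{\mathbb{D}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Counting edge states up to the Landau level]{Counting magnetic edge states in Lipschitz domains up to the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues of the Neumann operator $(h\D-\A)^2$ in a planar domain below $h\inf B$, where $B=\curl\A$. We prove that Frank's Weyl law for these edge states holds for Lipschitz boundaries and continuous fields.

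For a constant field in a bounded domain we obtain a formula with error $o(h^{-1/2})$ which is uniform in the energy, up to and including the lowest Landau level. Its main term is given by an obstacle problem. It describes the whole transition from $h^{-1/2}$ edge states to $h^{-1}$ bulk states.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subset\R^2$ be a domain with compact boundary and let
\[
P_h=(h\D-\A)^2,\qquad \D=-i\nabla,
\]
be realized in $L_2(\Omega)$ with Neumann boundary conditions. Suppose that the field $B=\curl\A$ has a positive infimum $b$. The spectrum below $hb$ is then created by the boundary. Frank \cite{Fr} showed that, if $\partial\Omega\in C^4$ and $\A\in C^2$, the number $N(hb_0,P_h)$ of eigenvalues less than $hb_0$ obeys a one-dimensional Weyl law of order $h^{-1/2}$ for each fixed $b_0<b$. We address two questions raised by this theorem.

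The first, posed in \cite{Fr}, is whether the boundary has to be smooth. Kachmar and Khochman \cite{KaKh} extended the law to curvilinear polygons of class $C^3$. In the opposite direction, for smooth domains and constant fields, Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV} counted the eigenvalues up to a bounded error in regular energy windows away from the Landau levels. See also \cite{FoKa} for eigenvalue sums, and \cite{CFFH} for two-term asymptotics of the Dirichlet problem between Landau levels.

The second question is what happens as $b_0\to b$. For $B\equiv1$ the Weyl coefficient diverges in this limit. At the endpoint, Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{FFGKS} proved that
\begin{equation}\label{eq:ffgks}
N(h,P_h)=\frac{|\Omega|}{2\pi h}+o(h^{-1})
\end{equation}
for smooth bounded $\Omega$. They leave open the two-term asymptotics at this energy, except for the disc. There are further results in rotationally symmetric situations, on the exponentially small distance of eigenvalues from the Landau level \cite{KaMi} and on their number below it \cite{NaAl}. For general domains we know of no result on the energies between those covered by \cite{Fr} and by \eqref{eq:ffgks}.

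We shall prove the Weyl law for all Lipschitz domains and, for constant fields, give one formula which covers all energies in $[0,h]$ with the precision $o(h^{-1/2})$.

\subsection{Main results}

Throughout, $\Omega$ is open and connected. Its boundary is compact, non-empty and Lipschitz, that is, $\Omega$ is locally the epigraph of a Lipschitz function. The potential $\A:\Omega\to\R^2$ is bounded on bounded sets, and its distributional curl satisfies
\[
B\in C(\overline\Omega),\qquad b:=\inf B>0 .
\]
The operator $P_h$ is generated by the form $\|(h\D-\A)u\|^2$ on its maximal domain. We write $N(\lambda,T)$ for the rank of the spectral projection of $T$ corresponding to $(-\infty,\lambda)$.

Let $\mu(\xi)$ be the lowest Neumann eigenvalue of $-d^2/dt^2+(t+\xi)^2$ in $L_2(\R_+)$, let $\Theta_0=\min\mu$, and put
\[
w(\lambda):=|\{\xi\in\R:\ \mu(\xi)<\lambda\}|,\qquad
\ell(\lambda):=\sqrt{\log\frac1{1-\lambda}},\qquad 0\le\lambda\le1 .
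\]
Both functions are finite for $\lambda<1$ and infinite for $\lambda=1$.

\begin{theorem}\label{main1}
For every $0<b_0<b$,
\[
\lim_{h\to0}h^{1/2}N(hb_0,P_h)=\frac1{2\pi}\int_{\partial\Omega}B(x)^{1/2}\,w\Big(\frac{b_0}{B(x)}\Big)\,ds(x).
\]
\end{theorem}

Now let $\Omega$ be bounded. For $r\ge0$ let $\psi_r$ be the solution of the obstacle problem
\begin{equation}\label{eq:obstacle}
\psi_r\ge0,\quad \Delta\psi_r=1_{\{\psi_r>0\}}\quad\text{in }\Omega,\qquad \psi_r=r^2/2\quad\text{on }\partial\Omega,
\end{equation}
and define
\[
m(r):=|\{x\in\Omega:\ \psi_r(x)>0\}|,\qquad m(\infty):=|\Omega| .
\]
In a half-plane the set $\{\psi_r>0\}$ would be the boundary layer of width $r$. The function $m$ is non-decreasing and Lipschitz, and it equals $|\Omega|$ for large $r$; see Lemma \ref{obstacle}. The following theorem is our principal result.

\begin{theorem}\label{main2}
Let $\Omega$ be bounded and $B\equiv1$. Then, as $h\to0$,
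\begin{equation}\label{eq:main2}
\sup_{0\le\lambda\le1}\left|N(h\lambda,P_h)-\frac{m\big(h^{1/2}w(\lambda)\big)}{2\pi h}\right|=o(h^{-1/2}).
\end{equation}
Moreover, $m(r)/r\to|\partial\Omega|$ as $r\to0$, and $w(\lambda)-\ell(\lambda)\to0$ as $\lambda\uparrow1$.
\end{theorem}

Other constant fields are reduced to $B\equiv1$ by replacing $h$ with $h/B$. Three regimes can be read off from \eqref{eq:main2}.

\begin{corollary}\label{regimes}
Let $\Omega$ be bounded and $B\equiv1$.
\begin{enumerate}
\item If $\lambda_h<1$, $\liminf\lambda_h>\Theta_0$ and $h\log(1-\lambda_h)\to0$, then
\[
N(h\lambda_h,P_h)\sim\frac{|\partial\Omega|\,w(\lambda_h)}{2\pi h^{1/2}} .
\]
\item For every $r>0$,
\[
N\big(h(1-e^{-r^2/h}),P_h\big)=\frac{m(r)}{2\pi h}+o(h^{-1/2}).
\]
\item At the Landau level,
\[
N(h,P_h)=\frac{|\Omega|}{2\pi h}+o(h^{-1/2}).
\]
\end{enumerate}
\end{corollary}

Thus Frank's law persists as long as the distance to the Landau level is not exponentially small in $1/h$. Part (3) sharpens \eqref{eq:ffgks} and shows that there is no boundary term at the Landau level. For smooth domains the lower bound in (3) is contained in \cite{FFGKS}.

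\begin{remark}\label{rem:disc}
In the unit disc, for $0<r<2^{-1/2}$, the function $\psi_r$ vanishes for $|x|\le s$ and equals $\frac14(|x|^2-s^2)-\frac{s^2}2\log\frac{|x|}s$ for $|x|\ge s$. Hence $m(r)=\pi p$, where $p=1-s^2$ is determined by
\[
2r^2=p+(1-p)\log(1-p)=\sum_{k\ge2}\frac{p^k}{k(k-1)} .
\]
It follows that $m(r)/r\to2\pi$ as $r\to0$, and that $m(r)<2\pi r$ for all $r>0$. So for the disc the condition $h\log(1-\lambda_h)\to0$ in (1) is also necessary.
\end{remark}

We do not claim a rate in the error terms. For smooth data and fixed $\lambda<1$ the remainders in \cite{Fr,FLRV} are more precise than ours. We also do not treat the threshold $b_0\to b$ for variable fields or exterior domains.

\subsection{Outline of the paper}

Theorem \ref{main1} is proved in Section \ref{sec:proof1} by blowing up at almost every boundary point. This way of handling Lipschitz boundaries is modelled on work of Brown \cite{Br} and of Frank and Larson \cite{FrLa} on the non-magnetic Laplacian. The same argument gives two-term asymptotics slightly above the Landau level.

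Theorem \ref{main2} is proved in Section \ref{sec:proof2}. Localization errors are far too large at the energies in question, and we use an index formula instead. The idea of producing eigenvalues below $h$ from the index of a Cauchy--Riemann operator with Atiyah--Patodi--Singer boundary conditions is due to \cite{FFGKS}. Subsection \ref{sec:index} gives a version for Lipschitz domains. The new step is to apply it also to the field $1-\Delta\psi_r$, which is switched off outside the contact set $\{\psi_r=0\}$. This counts the states in the lowest Landau level which are too small on the boundary to be shifted by a given amount. Together with the asymptotics above the Landau level it yields bounds in both directions.

The duality argument in Proposition \ref{lower} is of H\"ormander's type \cite{Ho}. Envelopes like $\psi_r$ are known to govern, to leading order, the comparison of norms on spaces of holomorphic sections \cite{BeBo} and the exponentially small eigenvalues of Toeplitz operators \cite{Fi}. The comparison of boundary and interior norms of holomorphic functions is also central in the study of the Dirichlet--Pauli operator in \cite{BLRS}.

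\section{Auxiliary material}

\subsection{The de Gennes operator}

We use the following facts from \cite{DaHe} and \cite[Subsection 2.1]{Fr}. The function $\mu$ is continuous, with $\mu(-\infty)=\mu(0)=1$ and $\mu(+\infty)=\infty$. It decreases strictly up to a point $\xi_0<0$ and increases strictly thereafter. There is a number $\Theta_1\in(1,3)$ such that the second eigenvalue is at least $\Theta_1$ for all $\xi$.

In particular, $\mu(\xi)<1$ exactly when $\xi<0$, and $w$ is continuous on $[0,1)$. For $\lambda\ge1$ let $\nu(\lambda)$ be the non-negative solution of $\mu(\xi)=\lambda$. Then $\nu$ is continuous and $\nu(1)=0$. We denote the positive normalized ground state by $u_\xi$.

\subsection{Rescaling and local traces}

Put $R=h^{-1/2}\ge1$ and $U=R\Omega$. A dilation turns $h^{-1}P_h$ into the Neumann realization $H_R$ of $(\D-\A_R)^2$ in $L_2(U)$. Here $\A_R(y)=R\A(y/R)$, and the field is $B(y/R)$.

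More generally, let $H$ be the Neumann or Dirichlet realization of $(\D-\mathbf a)^2$ in an open set $V$, with $\mathbf a$ bounded on bounded sets. For us $V$ will be $U$, the plane, a half-plane, or a box
\begin{equation}\label{eq:box}
\{y:\ |y_1|<L,\ 0<y_2-\varphi(y_1)<L\},\qquad L\ge1,
\end{equation}
where the Lipschitz constant of $\varphi$ is bounded in terms of $\Omega$. In all these cases
\begin{equation}\label{eq:heat}
\|e^{-tH}\|_{L_1\to L_\infty}\le C/t,\qquad 0<t\le1,
\end{equation}
with $C$ depending only on $\Omega$. Indeed, the diamagnetic inequality \cite{HuSi} reduces this to $\mathbf a=0$. Then it follows from Nash's inequality $\|u\|_2^4\le C\|u\|_{H^1}^2\|u\|_1^2$; see \cite[Section 2.4]{Da}. The latter holds on Lipschitz domains by extension, and its constant does not grow under dilation by a factor larger than one.

Let $\chi_y$ be the indicator function of $V\cap\disc(y,1)$, where $\disc(y,r)$ is the disc with center $y\in\R^2$ and radius $r$. For $0\le f\in C_0^\infty(\R)$ we set
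\[
\mathcal T(y,H):=\pi^{-1}\Tr\big(\chi_yf(H)\chi_y\big).
\]
This quantity is gauge invariant, and $\int_{\R^2}\mathcal T(y,H)\,dy=\Tr f(H)$. The next lemma is proved by the wave equation method of \cite{CGT}.

\begin{lemma}\label{local}
There is a constant $C$, depending only on $f$ and $\Omega$, such that $\mathcal T(y,H)\le C$. If $r\ge1$ and the domains, potentials and boundary conditions of $H$ and $H'$ agree in $\disc(y,r+2)$, then
\[
|\mathcal T(y,H)-\mathcal T(y,H')|\le Cr^{-3}.
\]
\end{lemma}

\begin{proof}
We have $\mathcal T(y,H)=\int f\,d\mathfrak n$ with the measure $\mathfrak n(E)=\pi^{-1}\|1_E(H)\chi_y\|_{HS}^2$. By \eqref{eq:heat}, $\int e^{-t\lambda}d\mathfrak n(\lambda)\le C/t$ for $t\le1$. Hence $\mathfrak n([0,\lambda])\le C(1+\lambda)$, which gives the first claim.

Let $F(s)=f(s^2)$. Cutting off $\hat F$ smoothly, we write $F=F_r+G_r$ with even Schwartz functions such that $\supp\hat F_r\subset[-r,r]$ and $|G_r(s)|\le Cr^{-3}(1+s^2)^{-2}$. The term $G_r$ contributes $O(r^{-3})$ for each of the two operators.

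The operator $F_r(\sqrt H)$ is a superposition of the operators $\cos(t\sqrt H)$ with $|t|\le r$. The form domain is invariant under bounded Lipschitz multipliers, so the Davies--Gaffney estimate holds and waves travel with speed at most one \cite{Si}. Let $u$ belong to the form domain and be supported in $\disc(y,3/2)$. For $|t|\le r$ the function $\cos(t\sqrt H)u$ is then supported in $\overline{\disc}(y,r+3/2)$. It therefore also solves the wave equation for $H'$ weakly, and so equals $\cos(t\sqrt{H'})u$. By density, $F_r(\sqrt H)\chi_y=F_r(\sqrt{H'})\chi_y$.
\end{proof}

\subsection{The obstacle problem}

Let $\Omega$ be bounded. The solution of \eqref{eq:obstacle} is the minimizer of $\int(\frac12|\nabla\psi|^2+\psi)$ among the non-negative $\psi\in r^2/2+H_0^1(\Omega)$. It lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$; see \cite[Chapter 1]{Fri}. The comparison principle states that $\psi_r\le g$ whenever $0\le g\in H^1(\Omega)$, $\Delta g\le1$ and $g\ge r^2/2$ on $\partial\Omega$. In particular, $\psi_r\le r^2/2$.

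We also use Ne\v cas' theorem \cite[Theorem 4.24]{McL}: an $H^1$ function on a Lipschitz domain with Laplacian in $L_2(\Omega)$ and trace in $H^1(\partial\Omega)$ has its normal derivative in $L_2(\partial\Omega)$. Thus the outer normal derivative satisfies
\begin{equation}\label{eq:flux}
\partial_n\psi_r\in L_2(\partial\Omega),\qquad \int_{\partial\Omega}\partial_n\psi_r\,ds=m(r).
\end{equation}

\begin{lemma}\label{obstacle}
\begin{enumerate}
\item $\psi_r(x)=0$ if $\dist(x,\partial\Omega)\ge2r$.
\item $m$ is non-decreasing and Lipschitz, and $m(r)=|\Omega|$ for large $r$.
\item $\|u\nabla\psi_r\|^2\le r^2\|u\|^2+r^4\|\nabla|u|\|^2$ for all $u\in H^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compare with $\min\{|\cdot-x|^2/4,\,r^2/2\}$. As a consequence, $m(r)\le Cr$.

For (2), let $r<r'$. By comparison, $g:=(r/r')^2\psi_{r'}-\psi_r\ge0$, and so $m(r)\le m(r')$. Since $g\in H^1_0$, we have $\int\min\{g/\epsilon,1\}\Delta g\le0$ for all $\epsilon>0$. As $\Delta g=0$ almost everywhere on $\{g=0\}$, the limit $\epsilon\to0$ gives $\int\Delta g\le0$. This means $(r/r')^2m(r')\le m(r)$. Hence
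\[
m(r')-m(r)\le(1-r^2/r'^2)\,Cr'\le2C(r'-r).
\]
If $v\in H_0^1$ solves $-\Delta v=1$ and $r^2/2>\sup v$, then $\psi_r=r^2/2-v>0$.

For (3), we may assume by density that $u$ is real and Lipschitz. The function $\zeta=r^2/2-\psi_r\in H_0^1$ satisfies $0\le\zeta\le r^2/2$ and $-\Delta\zeta\le1$. Testing with $\zeta u^2$ gives
\[
\|u\nabla\zeta\|^2\le\tfrac12r^2\|u\|^2+r^2\|u\nabla\zeta\|\,\|\nabla u\|,
\]
which implies the claim.
\end{proof}

Finally, we note that for all $r>0$ and $u\in H^1(\Omega)$,
\begin{equation}\label{eq:layer}
\int_{\{\dist(x,\partial\Omega)<2r\}}|u|^2\,dx\le C\Big(r\int_{\partial\Omega}|u|^2\,ds+r^2\|\nabla|u|\|^2\Big).
\end{equation}
For small $r$ this follows by integrating along vertical segments in Lipschitz charts. For the remaining $r$ it is Friedrichs' inequality. By scaling, \eqref{eq:layer} holds on $U$ with the same constant.

\section{Proof of Theorem \ref{main1}}\label{sec:proof1}

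Let $0\le f\in C_0^\infty(\R)$. We treat two cases at the same time, the second being needed for Theorem \ref{main2}.
\begin{enumerate}
\item[(a)] $\supp f\subset(-\infty,b)$. We put $c=0$ and, for $\beta\ge b$,
\[
I(\beta)=\frac{\beta^{1/2}}{2\pi}\int_\R f(\beta\mu(\xi))\,d\xi .
\]
\item[(b)] $\Omega$ is bounded, $B\equiv1$, $f=1$ on $[0,1]$ and $\supp f\subset(-\infty,\Theta_1)$. We put $c=1/(2\pi)$, consider only $\beta=1$, and let
\[
I(1)=\frac1{2\pi}\int_0^\infty f(\mu(\xi))\,d\xi .
\]
\end{enumerate}
For an operator $H$ on $V$ we subtract the bulk contribution and write
\[
\sigma(y,H):=\mathcal T(y,H)-c\,\pi^{-1}|V\cap\disc(y,1)| .
\]

\subsection{The model operator on a half-plane}

Let $H^\beta$ be the Neumann operator with constant field $\beta$ in a half-plane. We apply a Fourier transform along the boundary and note that only the first band meets $\supp f$. Hence the diagonal of the kernel of $f(H^\beta)$, at distance $t$ from the boundary, is
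\[
e_\beta(t)=\frac\beta{2\pi}\int_\R f(\beta\mu(\xi))\,u_\xi(\beta^{1/2}t)^2\,d\xi .
\]

\begin{lemma}\label{halfplane}
In both cases, $\lim_{T\to\infty}\int_0^T(e_\beta(t)-c)\,dt=I(\beta)$.
\end{lemma}

\begin{proof}
Case (a) is immediate. In case (b), the region $\xi>0$ contributes $I(1)$, while $f(\mu(\xi))=1$ for $\xi<0$. It remains to show that
\[
J(T):=\int_{-\infty}^0\int_0^Tu_\xi(t)^2\,dt\,d\xi-T\to0 .
\]
Let $g_\xi(y)=u_\xi(y-\xi)$ for $y>\xi$, and $g_\xi(y)=0$ otherwise. Then $\|g_\xi\|=1$ and $\int_\xi^\infty(g_\xi'^2+y^2g_\xi^2)\,dy\le1$. As $\xi\to-\infty$, this family is precompact in $L_2(\R)$, and every limit point has harmonic oscillator energy at most $1$. Hence $g_\xi\to g=\pi^{-1/4}e^{-y^2/2}$ in $L_2(\R)$. Substituting $\zeta=T+\xi$, we find
\[
J(T)=\int_{-\infty}^0\int_{y<\zeta}g_{\zeta-T}^2\,dy\,d\zeta-\int_0^T\int_{y>\zeta}g_{\zeta-T}^2\,dy\,d\zeta .
\]
The inner integrals are at most $\min\{1,\zeta^{-2}\}$. By dominated convergence, $J(T)\to-\int y\,g(y)^2\,dy=0$.
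\end{proof}

\subsection{Estimates near the boundary}

We first observe that
\begin{equation}\label{eq:decay}
|\sigma(y,H_R)|\le C\,(1+\dist(y,\partial U))^{-3},\qquad y\in\R^2 .
\end{equation}
By the first part of Lemma \ref{local}, we need only consider $y\in U$ with $\dist(y,\partial U)\ge3$. There we apply the second part. In case (a) we compare with the Dirichlet realization on $U$, which is bounded below by $b$, so that its local trace vanishes. In case (b) we compare, after a change of gauge, with the Landau Hamiltonian in the plane, whose local trace equals $1/(2\pi)$.

Next, choose coordinates in which $\Omega$ is locally the epigraph of a Lipschitz function $\varphi:\R\to\R$, and write $x_s=(s,\varphi(s))$.

\begin{lemma}\label{blowup}
Let $x_s$ lie in this chart, let $s$ be a Lebesgue point of $\varphi'$, and put $p=\varphi'(s)$ and $\beta=B(x_s)$. Let $H^\beta$ act in the half-plane $\{y_2>py_1\}$. Then
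\[
\lim_{R\to\infty}\sigma(Rx_s+z,H_R)=\sigma(z,H^\beta)\qquad\text{for every }z\in\R^2 .
\]
\end{lemma}

\begin{proof}
We move $Rx_s$ to the origin and set
\[
\varphi_R(y_1)=R\big(\varphi(s+y_1/R)-\varphi(s)\big),\qquad \varphi_\infty(y_1)=py_1 .
\]
Then $\varphi_R\to\varphi_\infty$ locally uniformly and $\varphi_R'\to p$ in $L_{1,\rm loc}$. Fix a large $L$, and let $V_R$ and $V_\infty$ be the corresponding boxes \eqref{eq:box}. For large $R$, the set $V_R$ is contained in $U-Rx_s$ and agrees with it in a disc about the origin of radius comparable to $L$. By Lemma \ref{local}, passing to the Neumann operators on $V_R$ and $V_\infty$ changes $\sigma$ by $O(L^{-3})$, uniformly for large $R$. It therefore suffices to prove the convergence for these operators, with $L$ fixed.

The set $V_R$ is simply connected. Up to the gradient of a Lipschitz function, the potential on it is therefore
\[
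\beta(-y_2,0)+\frac1{2\pi}\int_{V_R}\frac{(y-y')^\perp}{|y-y'|^2}\,\big(B(x_s+y'/R)-\beta\big)\,dy',
\]
where $y^\perp=(-y_2,y_1)$. The integral tends to zero uniformly.

The area-preserving map $y\mapsto(y_1,y_2+\varphi_R(y_1))$ transfers the operator on $V_R$ to an operator $\tilde H_R$ on the fixed rectangle $(-L,L)\times(0,L)$. Its form is uniformly elliptic on $H^1$, and the coefficients are uniformly bounded and converge in measure to those of $\tilde H_\infty$. If $g_R\to g$ weakly in $L_2$, then $(\tilde H_R+1)^{-1}g_R$ is bounded in $H^1$, and each weak limit point solves the limiting equation. By Rellich's theorem it converges to $(\tilde H_\infty+1)^{-1}g$ in $L_2$. Hence the resolvents converge in norm, and so does $f(\tilde H_R)$.

The ranks of the operators $f(\tilde H_R)$ are uniformly bounded, so they converge in trace norm as well. Finally, the transferred functions $\chi_z$ converge almost everywhere. This proves the lemma.
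\end{proof}

\subsection{Trace asymptotics}

\begin{proposition}\label{trace}
In both cases, with the convention $c|U|=0$ in case \textup{(a)},
\[
\lim_{R\to\infty}R^{-1}\big(\Tr f(H_R)-c|U|\big)=\int_{\partial\Omega}I(B(x))\,ds(x).
\]
\end{proposition}

\begin{proof}
The expression under the limit is $R^{-1}\int\sigma(y,H_R)\,dy$. Take finitely many continuous functions, each compactly supported in a chart, whose sum equals $1$ near $\partial\Omega$. By \eqref{eq:decay}, the part of the integral not covered by these functions tends to zero. If $\theta$ is one of them, then
\[
R^{-1}\!\int\theta(y/R)\,\sigma(y,H_R)\,dy=\iint\theta\big(x_s+(0,t/R)\big)\,\sigma\big(Rx_s+(0,t),H_R\big)\,dt\,ds .
\]
On the support of the integrand, $s$ is bounded and the distance from $Rx_s+(0,t)$ to $\partial U$ is at least $|t|/C$. By \eqref{eq:decay}, Lemma \ref{blowup} and dominated convergence, the limit is
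\[
\int\theta(x_s)\int_\R\sigma\big((0,t),H^{B(x_s)}\big)\,dt\,ds .
\]
The inner integrand equals $(k*E)(t/\sqrt{1+p^2})$. Here $p=\varphi'(s)$, $E=(e_\beta-c)1_{\R_+}$, and $k(t)=\frac2\pi(1-t^2)_+^{1/2}$ is a probability density. By Lemma \ref{halfplane}, $\int_{-\infty}^Tk*E\to I(\beta)$ as $T\to\infty$. So the inner integral is $\sqrt{1+\varphi'(s)^2}\,I(B(x_s))$, and summation over $\theta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $0<\delta<\min\{b_0,b-b_0\}$. Choose $f_\pm$ as in case (a) such that, on $[0,\infty)$,
\[
1_{[0,b_0-\delta)}\le f_-\le1_{[0,b_0)}\le f_+\le1_{[0,b_0+\delta)} .
\]
By Proposition \ref{trace}, all limit points of $R^{-1}N(b_0,H_R)$ lie between the two numbers
\[
\frac1{2\pi}\int_{\partial\Omega}B^{1/2}\,w\Big(\frac{b_0\pm\delta}B\Big)\,ds .
\]
Since $w$ is continuous, the theorem follows as $\delta\to0$. \qed

\medskip
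The same approximation in case (b) shows that, for bounded $\Omega$ and $B\equiv1$,
\begin{equation}\label{eq:above}
\lim_{R\to\infty}R^{-1}\big(2\pi N(\lambda,H_R)-|U|\big)=|\partial\Omega|\,\nu(\lambda),\qquad 1<\lambda<\Theta_1 .
\end{equation}

\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

From now on $\Omega$ is bounded and $B\equiv1$. The bounded curl-free field $\A-(-x_2,0)$ is the gradient of a Lipschitz function plus a linear combination of fields $\nabla\arg(x-p_j)$, with one point $p_j$ inside each hole of $\Omega$. We may therefore assume that $\A$ is smooth near $\overline\Omega$.

We work on $U$ and write $\mathcal L=|\partial U|=R|\partial\Omega|$. The norms in $L_2(U)$ and $L_2(\partial U)$ are $\|\cdot\|$ and $\|\cdot\|_\partial$. Constants $C,C_0,C_1$ depend only on $\Omega$.

\subsection{The Cauchy--Riemann operator with spectral boundary conditions}\label{sec:index}

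The boundary of $U$ consists of closed curves $\Gamma_1,\dots,\Gamma_J$ of lengths $L_1,\dots,L_J$. We parametrize them by arc length, with $U$ on the left. The trace maps $H^1(U)$ onto $X:=H^{1/2}(\partial U)$. For real $a\in L_2(\partial U)$ the Hermitian form
\[
\omega_a[g]:=\int_{\partial U}\bar g\,(-i\partial_s-a)g\,ds
\]
is bounded on $X$, since $X\subset L_4$. We apply it to $u\in H^1(U)$ by taking the trace. Let $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Stokes' formula and density give
\begin{equation}\label{eq:stokes}
\omega_0[u]=2\im\int_U\overline{\partial_1u}\,\partial_2u\,dy=2\|\partial u\|^2-2\|\bar\partial u\|^2 .
\end{equation}

\begin{lemma}\label{index}
For every real $a\in L_2(\partial U)$ there is a closed subspace $\mathcal H_a\subset H^1(U)$, defined by a linear condition on the trace, with the following properties.
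\begin{enumerate}
\item $\omega_a[u]\le0$ for $u\in\mathcal H_a$.
\item For every $V\in L_\infty(U)$, the operator $\bar\partial+V:\mathcal H_a\to L_2(U)$ is Fredholm. Its index differs from $\frac1{2\pi}\int_{\partial U}a\,ds$ by at most $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the non-negative Fourier modes on each $\Gamma_j$. Put $\alpha_j=\int_{\Gamma_j}a\,ds$ and $k_j=\lceil\alpha_j/2\pi\rceil$, and define
\[
G(s)=\exp\Big(i\int_0^sa+i\,(2\pi k_j-\alpha_j)\frac s{L_j}\Big)\qquad\text{on }\Gamma_j .
\]
This is a unimodular function in $H^1(\Gamma_j)$ with winding number $k_j$. By interpolation, multiplication by $H^1(\partial U)$ functions is bounded on $X$. We set
\[
S_a:H^1(U)\to\Pi X,\quad S_au=\Pi(G^{-1}u|_{\partial U}),\qquad \mathcal H_a=\ker S_a .
\]
The operator $G^{-1}(-i\partial_s-a)G=-i\partial_s+(2\pi k_j-\alpha_j)/L_j$ is negative on the negative modes. This gives (1).

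For (2) we may take $V=0$, since multiplication by $V$ is compact from $H^1$ to $L_2$. The map $S_a$ is onto, and so is $\bar\partial:H^1(U)\to L_2(U)$, by means of the Cauchy transform. Let $\mathcal O$ be the space of holomorphic functions in $H^1(U)$. The operators $\bar\partial|_{\mathcal H_a}$ and $S_a|_{\mathcal O}$ both have kernel $\mathcal O\cap\mathcal H_a$, and both have cokernel isomorphic to $H^1/(\mathcal O+\mathcal H_a)$. So it suffices to study $S_a|_{\mathcal O}$.

We begin with $a=0$. For $F\in\mathcal O$, \eqref{eq:stokes} gives $\|\nabla F\|^2=\omega_0[F]\le\omega_0[S_0F]$. By Rellich's theorem, $S_0|_{\mathcal O}$ has finite-dimensional kernel and closed range. Give $\Pi X$ the equivalent Hilbert norm $(\omega_0[g]+\sum_j|\int_{\Gamma_j}g|^2)^{1/2}$. Let $g\in\Pi X$ be orthogonal to the range, and let $u$ be its harmonic extension. We impose finitely many linear conditions on $g$: its means over the $\Gamma_j$ vanish, and the periods of the holomorphic function $\partial u$ vanish. Then $\partial u=\partial F$ for some $F\in\mathcal O$, and by \eqref{eq:stokes}
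\[
0=\omega_0(g,S_0F)=\omega_0(u,F)=2\|\partial u\|^2 .
\]
Hence $\omega_0[g]=-2\|\bar\partial u\|^2\le0$, and so $g=0$. Thus the cokernel is finite-dimensional and $S_0|_{\mathcal O}$ is Fredholm. Its index $i_0$ is invariant under dilations of $U$.

For general $a$, the commutator $[\Pi,G^{-1}]$ is compact on $X$. Indeed, it has finite rank when $G^{-1}$ is replaced by a trigonometric polynomial, and these are dense in $H^1(\partial U)$. So the Toeplitz operator $\Pi G^{-1}\Pi$ is Fredholm on $\Pi X$. A homotopy of $G$ to $e^{2\pi ik_js/L_j}$ through unimodular $H^1$ functions shows that its index is $\sum k_j$. Since $S_a-\Pi G^{-1}\Pi S_0$ is compact, $S_a|_{\mathcal O}$ is Fredholm with index $i_0+\sum k_j$. We may take $C_0=|i_0|+J$.
\end{proof}

\subsection{A weighted identity}

For $\rho\ge0$ put
\[
\psi(y)=R^2\psi_{\rho/R}(y/R),\qquad K=\{\psi=0\},\qquad M(\rho)=R^2m(\rho/R).
\]
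Then $\Delta\psi=1-1_K$ in $U$, $\psi=\rho^2/2$ on $\partial U$, and $|K|=|U|-M(\rho)$. By Lemma \ref{obstacle}, the set $U\setminus K$ lies within distance $2\rho$ of $\partial U$, and
\begin{equation}\label{eq:cacc}
\|u\nabla\psi\|^2\le\rho^2\|u\|^2+\rho^4\|\nabla|u|\|^2,\qquad u\in H^1(U).
\end{equation}
Hence multiplication by $e^{\pm\psi}$ is bounded on $H^1(U)$. It multiplies traces by the constant $e^{\pm\rho^2/2}$, and so it preserves each of the spaces $\mathcal H_a$.

Let $a$ now be the tangential component of $\A_R$ on $\partial U$, and put
\[
\A'=\A_R-(\nabla\psi)^\perp,\qquad a'=a-\partial_n\psi .
\]
By Stokes' formula and \eqref{eq:flux}, $a'\in L_2(\partial U)$ and
\[
\int_{\partial U}a\,ds=|U|,\qquad \int_{\partial U}a'\,ds=|K| .
\]
Let $Q_\pm=(\D-\A_R)_1\pm i(\D-\A_R)_2$, and define $Q'_\pm$ in the same way with $\A'$. Then
\[
Q_+'=e^\psi Q_+e^{-\psi},\qquad Q_-'=e^{-\psi}Q_-e^{\psi}.
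\]

\begin{lemma}\label{identity}
For all $v\in H^1(U)$,
\begin{equation}\label{eq:identity}
\|(\D-\A')v\|^2=\|Q_\pm'v\|^2\pm\int_K|v|^2\,dy\pm\omega_{a'}[v].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cacc} all terms are continuous on $H^1(U)$, so we may assume that $v\in C^\infty(\overline U)$. Pointwise we have
\[
|(\D-\A')v|^2-|Q'_\pm v|^2=\pm\Big(2\im\big(\overline{\partial_1v}\,\partial_2v\big)+A_1'\partial_2|v|^2-A_2'\partial_1|v|^2\Big).
\]
The first term in the bracket integrates to $\omega_0[v]$. In the other two, the part coming from $\A_R$ integrates to $\|v\|^2-\int_{\partial U}a|v|^2$. The part coming from $\psi$ is $\nabla\psi\cdot\nabla|v|^2$, which integrates to $-\int_{U\setminus K}|v|^2+\int_{\partial U}\partial_n\psi\,|v|^2$.
\end{proof}

Let $q$ be the quadratic form of $H_R$. For $\rho=0$ we recover the identity used in \cite{FFGKS},
\begin{equation}\label{eq:pauli}
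q[u]-\|u\|^2=\|Q_+u\|^2+\omega_a[u].
\end{equation}

\subsection{Two-sided bounds}

The next two propositions hold for every $R\ge1$.

\begin{proposition}\label{lower}
Let $\rho\ge0$, $\eta>0$ and $\epsilon<\eta^2e^{-\rho^2}$. Then
\[
2\pi N(1-\epsilon,H_R)\ge M(\rho)-2\eta\mathcal L-4\pi C_0 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal F=\{u\in\mathcal H_{a-\eta}:Q_+u=0\}$. Since $Q_+$ differs from $-2i\bar\partial$ by a bounded function, Lemma \ref{index} and \eqref{eq:pauli} give
\begin{equation}\label{eq:F}
\dim\mathcal F\ge\frac{|U|-\eta\mathcal L}{2\pi}-C_0,\qquad q[u]-\|u\|^2\le-\eta\|u\|_\partial^2\quad\text{for }u\in\mathcal F .
\end{equation}
We shall find a large subspace of $\mathcal F$ on which $\|u\|_\partial$ controls $\|u\|$.

Let $\mathcal W=\{g:\bar g\in\mathcal H_{-a'-\eta}\}$. For $g\in\mathcal W$ we have $\omega_{a'+\eta}[g]=-\omega_{-a'-\eta}[\bar g]\ge0$. So \eqref{eq:identity} with the lower sign yields
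\begin{equation}\label{eq:W}
\|Q_-'g\|^2\ge\|(\D-\A')g\|^2+\eta\|g\|_\partial^2\ge\|\nabla|g|\|^2+\eta\|g\|_\partial^2 .
\end{equation}
In particular, $Q_-'$ is injective on $\mathcal W=e^\psi\mathcal W$, and hence so is $Q_-$. Complex conjugation turns $Q_-$ into $2i\bar\partial$ plus a bounded function. By Lemma \ref{index}, the space $Q'_-\mathcal W=e^{-\psi}Q_-\mathcal W$ therefore has codimension at most $(|K|+\eta\mathcal L)/2\pi+C_0$ in $L_2(U)$. It follows that
\[
\mathcal F_0:=\{u\in\mathcal F:\ e^\psi u\in Q_-'\mathcal W\}\quad\text{satisfies}\quad \dim\mathcal F_0\ge\frac{M(\rho)-2\eta\mathcal L}{2\pi}-2C_0 .
\]
Let $u\in\mathcal F_0$ and write $e^\psi u=Q'_-g$ with $g\in\mathcal W$. We integrate by parts and use $Q_+u=0$ and \eqref{eq:W} to obtain
\[
\|e^\psi u\|^2=\langle u,Q_-(e^\psi g)\rangle\le e^{\rho^2/2}\|u\|_\partial\|g\|_\partial\le e^{\rho^2/2}\eta^{-1/2}\|u\|_\partial\,\|e^\psi u\| .
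\]
Since $\psi\ge0$, this gives $\|u\|^2_\partial\ge\eta e^{-\rho^2}\|u\|^2$. By \eqref{eq:F}, $q[u]\le(1-\eta^2e^{-\rho^2})\|u\|^2$ on $\mathcal F_0$, and the variational principle completes the proof.
\end{proof}

\begin{proposition}\label{upper}
There is a constant $C_1$ such that, whenever $\rho\ge1$ and $C_1\rho^4\eta^{-2}e^{-\rho^2}\le\epsilon\le\eta\le1/4$,
\[
2\pi N(1-\epsilon,H_R)\le M(\rho)+\eta\mathcal L+2\pi C_0+\big(2\pi N(1+5\eta,H_R)-|U|\big).
\]
\end{proposition}

\begin{proof}
Let $\mathcal G=\{u\in\mathcal H_{a'-\eta}:Q_+u=0\}$. By Lemma \ref{index},
\begin{equation}\label{eq:G}
\dim\mathcal G\ge\frac{|U|-M(\rho)-\eta\mathcal L}{2\pi}-C_0 .
\end{equation}
We first show that the functions in $\mathcal G$ hardly feel the boundary. Let $u\in\mathcal G$ and $v=e^\psi u$. Then $Q_+'v=0$, $\omega_{a'}[v]\le-\eta\|v\|_\partial^2$, and $v=u$ on $K$. So \eqref{eq:identity} with the upper sign gives
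\[
\|(\D-\A')v\|^2+\eta\|v\|_\partial^2\le\int_K|v|^2\,dy\le\|u\|^2 .
\]
In particular, $\|\nabla|v|\|\le\|u\|$. Applying \eqref{eq:layer} to the integral over $U\setminus K$, we get $\|v\|^2\le C\rho^2\eta^{-1}\|u\|^2$. Then \eqref{eq:cacc} gives $\|v\nabla\psi\|^2\le C\rho^4\eta^{-1}\|u\|^2$. With the notation $\|g\|_*^2:=q[g]+\|g\|^2$, we conclude that
\[
\|v\|_*^2\le C\rho^4\eta^{-1}\|u\|^2 .
\]

Let $\tilde q[g]=q[g]-\|g\|^2$. Since $0\le\|Q_+g\|^2\le2q[g]$, identity \eqref{eq:pauli} implies $|\omega_a[g]|\le\|g\|_*^2$. As $\omega_a$ is Hermitian, it follows that $|\omega_a(v,g)|\le\|v\|_*\|g\|_*$. Moreover, $Q_+u=0$ and $u=e^{-\rho^2/2}v$ on $\partial U$. So \eqref{eq:pauli} gives
\[
\tilde q(u,g)=e^{-\rho^2/2}\omega_a(v,g),\qquad \tilde q[u]=e^{-\rho^2}\omega_a[v].
\]
Thus, with $\kappa^2:=C\rho^4\eta^{-1}e^{-\rho^2}$, we have for all $u\in\mathcal G$ and $g\in H^1(U)$
\begin{equation}\label{eq:cross}
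|\tilde q(u,g)|\le\kappa\|u\|\,\|g\|_*,\qquad |\tilde q[u]|\le\kappa^2\|u\|^2 .
\end{equation}
We choose $C_1=4C$, so that $\kappa^2\le\eta\epsilon/4$.

Let $\mathcal E$ be the spectral subspace of $H_R$ corresponding to $[0,1-\epsilon)$. By \eqref{eq:cross}, $\mathcal E\cap\mathcal G=\{0\}$. For $g=\phi+u$ with $\phi\in\mathcal E$ and $u\in\mathcal G$, we have
\begin{align*}
\tilde q[g]&=\tilde q[\phi]+2\re\tilde q(u,g)-\tilde q[u]\\
&\le-\epsilon\|\phi\|^2+\eta\|g\|_*^2+(\eta^{-1}+1)\kappa^2\|u\|^2\\
&\le-\epsilon\|\phi\|^2+\eta\|g\|_*^2+\tfrac\epsilon2\|u\|^2\ \le\ \eta\|g\|_*^2+\epsilon\|g\|^2 .
\end{align*}
The last step uses $\|u\|^2\le2\|\phi\|^2+2\|g\|^2$. Hence $q[g]\le\frac{1+2\eta}{1-\eta}\|g\|^2$ on $\mathcal E+\mathcal G$. Since $\frac{1+2\eta}{1-\eta}<1+5\eta$, the variational principle gives
\[
N(1-\epsilon,H_R)+\dim\mathcal G\le N(1+5\eta,H_R).
\]
Together with \eqref{eq:G} this is the assertion.
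\end{proof}

\subsection{Proof of Theorem \ref{main2}}

For $0<\lambda_0<1$ put
\[
\delta(\lambda_0):=\limsup_{R\to\infty}\ \sup_{\lambda_0\le\lambda\le1}R^{-1}\big|2\pi N(\lambda,H_R)-M(\ell(\lambda))\big| .
\]
We claim that
\begin{equation}\label{eq:delta}
\delta(\lambda_0)\to0\qquad\text{as }\lambda_0\uparrow1 .
\end{equation}
Fix $0<\eta\le1/4$ with $1+5\eta<\Theta_1$. Write $\lambda=1-\epsilon$ with $\epsilon=e^{-\ell^2}$ and $\ell=\ell(\lambda)$. If $\ell$ exceeds a constant depending only on $\eta$ and $\Omega$, then
\[
C_1(\ell+\eta)^4\eta^{-2}e^{-(\ell+\eta)^2}\le\epsilon<\eta^2e^{-(\ell-\eta)^2},\qquad \epsilon\le\eta .
\]
So Proposition \ref{lower} applies with $\rho=\ell-\eta$, and Proposition \ref{upper} applies with $\rho=\ell+\eta$. Since $m$ is Lipschitz, $|M(\ell\pm\eta)-M(\ell)|\le C\eta R$. The resulting bounds extend to $\lambda=1$, because for fixed $R$ both $N(\lambda,H_R)$ and $M(\ell(\lambda))$ are left-continuous there. Using \eqref{eq:above}, we obtain
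\[
\delta(\lambda_0)\le C\eta+|\partial\Omega|\,\nu(1+5\eta)
\]
for all $\lambda_0$ sufficiently close to $1$. Since $\eta$ is arbitrary and $\nu(1)=0$, this proves \eqref{eq:delta}.

Next fix $0<\lambda<1$. By Theorem \ref{main1}, $2\pi R^{-1}N(\lambda,H_R)\to|\partial\Omega|w(\lambda)$. Setting $r=\ell(\lambda)/R$, we infer that
\begin{equation}\label{eq:match}
\limsup_{r\to0}\Big|\,|\partial\Omega|\,w(\lambda)-\ell(\lambda)\frac{m(r)}r\Big|\le\delta(\lambda).
\end{equation}
For the unit disc, $m(r)/r\to|\partial\Omega|$ by the explicit formula in Remark \ref{rem:disc}. Thus \eqref{eq:delta} and \eqref{eq:match} for the disc show that $w(\lambda)-\ell(\lambda)\to0$ as $\lambda\uparrow1$. For general $\Omega$, we divide \eqref{eq:match} by $\ell(\lambda)$ and let $\lambda\uparrow1$. This gives $m(r)/r\to|\partial\Omega|$.

It remains to prove \eqref{eq:main2}, which states that
\[
Z_R(\lambda):=R^{-1}\big(2\pi N(\lambda,H_R)-M(w(\lambda))\big)\to0\qquad\text{uniformly on }[0,1].
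\]
Fix $\lambda_0<1$. On $[0,\lambda_0]$ the monotone functions $2\pi R^{-1}N(\cdot,H_R)$ converge pointwise to the continuous function $|\partial\Omega|w$, and hence uniformly. The functions $R^{-1}M(w(\cdot))$ converge uniformly to the same limit, because $w$ is bounded there and $m(r)/r\to|\partial\Omega|$. On $[\lambda_0,1]$ we use once more that $m$ is Lipschitz. Altogether,
\[
\limsup_{R\to\infty}\,\sup_{[0,1]}|Z_R|\le\delta(\lambda_0)+C\sup_{\lambda_0\le\lambda<1}|w(\lambda)-\ell(\lambda)| .
\]
The right side tends to zero as $\lambda_0\uparrow1$. \qed

\begin{proof}[Proof of Corollary \ref{regimes}]
In (1), the numbers $w(\lambda_h)$ stay away from zero. Also $h^{1/2}w(\lambda_h)\to0$, because $w-\ell$ is bounded on $[0,1)$. So the claim follows from \eqref{eq:main2} and $m(r)\sim|\partial\Omega|r$. In (2), we have $h^{1/2}w(\lambda)=r+o(h^{1/2})$ for $\lambda=1-e^{-r^2/h}$, and $m$ is Lipschitz. Part (3) is the case $\lambda=1$ of \eqref{eq:main2}.
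\end{proof}

\begin{thebibliography}{FFGKS}

\bibitem[BLRS]{BLRS} J.-M. Barbaroux, L. Le Treust, N. Raymond, E. Stockmeyer, \emph{On the semiclassical spectrum of the Dirichlet--Pauli operator}, arXiv:1810.03344.

\bibitem[BeBo]{BeBo} R. Berman, S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

\bibitem[Br]{Br} R. M. Brown, \emph{The trace of the heat kernel in Lipschitz domains}, Trans. Amer. Math. Soc. \textbf{339} (1993), 889--900.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[CFFH]{CFFH} H. D. Cornean, S. Fournais, R. L. Frank, B. Helffer, \emph{Sharp trace asymptotics for a class of 2D-magnetic operators}, Ann. Inst. Fourier \textbf{63} (2013), 2457--2513.

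\bibitem[DaHe]{DaHe} M. Dauge, B. Helffer, \emph{Eigenvalues variation I. Neumann problem for Sturm--Liouville operators}, J. Differential Equations \textbf{104} (1993), 243--262.

\bibitem[Da]{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem[FLRV]{FLRV} R. Fahs, L. Le Treust, N. Raymond, S. V\~u Ng\d{o}c, \emph{Boundary states of the Robin magnetic Laplacian}, arXiv:2308.16817.

\bibitem[Fi]{Fi} S. Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.

\bibitem[FFGKS]{FFGKS} S. Fournais, R. L. Frank, M. Goffeng, A. Kachmar, M. Sundqvist, \emph{Counting negative eigenvalues for the magnetic Pauli operator}, arXiv:2307.16079.

\bibitem[FoKa]{FoKa} S. Fournais, A. Kachmar, \emph{On the energy of bound states for magnetic Schr\"odinger operators}, arXiv:0810.0122.

\bibitem[Fr]{Fr} R. L. Frank, \emph{On the asymptotic number of edge states for magnetic Schr\"odinger operators}, Proc. London Math. Soc. \textbf{95} (2007), 1--19; arXiv:math-ph/0603046.

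\bibitem[FrLa]{FrLa} R. L. Frank, S. Larson, \emph{Two-term spectral asymptotics for the Dirichlet Laplacian in a Lipschitz domain}, arXiv:1901.09771.

\bibitem[Fri]{Fri} A. Friedman, \emph{Variational principles and free-boundary problems}, Wiley, 1982.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[HuSi]{HuSi} D. Hundertmark, B. Simon, \emph{A diamagnetic inequality for semigroup differences}, J. Reine Angew. Math. \textbf{571} (2004), 107--130.

\bibitem[KaKh]{KaKh} A. Kachmar, A. Khochman, \emph{Spectral asymptotics for magnetic Schr\"odinger operators in domains with corners}, J. Spectr. Theory \textbf{3} (2013), 553--574.

\bibitem[KaMi]{KaMi} A. Kachmar, G. Miranda, \emph{The magnetic Laplacian on the disc for strong magnetic fields}, arXiv:2407.11241.

\bibitem[McL]{McL} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

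\bibitem[NaAl]{NaAl} M. Nasrallah, I. Al Moustafa, \emph{Counting eigenvalues below the lowest Landau level: Robin--Dirichlet boundary conditions in an annulus}, arXiv:2611.15775.

\bibitem[Si]{Si} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. \textbf{247} (2004), 643--662.

\end{thebibliography}

\end{document}
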